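\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\kf}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Superpotentials with a null vertex]
{A Short Proof of the Classification of Superpotentials with a Null Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dancer and Wang classified the superpotentials of scalar curvature type
for the cohomogeneity one Ricci-flat equations whose Newton polytope has
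a null vertex. When the principal orbit has at least four isotropy
summands, the only possibility is the one arising from Calabi-Yau metrics
on line bundles over Fano products. We give a short, self-contained proof
of this theorem under the same hypotheses. The enumeration of faces in the
original proof is replaced by a positivity property of the exponents and
the study of a single coordinate function.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{\bf Introduction}

This paper concerns the theorem of Dancer and Wang \cite{DW2} on
superpotentials for Ricci-flat metrics of cohomogeneity one. Once a
principal orbit $G/K$ is fixed, such metrics are the zero energy
trajectories of a Hamiltonian $\sf H$, built from a Lorentzian quadratic
form and the scalar curvature of $G/K$. A {\em superpotential} is a
solution $u$ of
\[
{\sf H}(q,du_q)=0
\]
on the whole space of invariant metrics. It singles out a first order
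subsystem of the Ricci-flat equations, which in many examples expresses a
reduction of holonomy.

If the isotropy representation is multiplicity free, the scalar curvature
is a finite sum of exponentials, and one looks for superpotentials of the
same kind. Dancer and Wang classified these in \cite{DW1} when the Newton
polytope of $u$ has no null vertex. In \cite{DW2} they treated null
vertices, for orbits with at least four isotropy summands, and in
\cite{DW3} they dealt with three summands. Q.~S.~Wang \cite{W} has since
adapted their methods to Ricci solitons.

The argument in \cite{DW2}, which is the only one we know of, projects the
Newton polytope of the scalar curvature from a null vertex. Edges of the
image come from $2$-dimensional faces, of which more than two hundred have
to be considered (see \cite{DW3}, \S 1). The surviving configurations are
then excluded by solving Diophantine equations in the dimensions of the
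summands.

We work instead with the Newton polytope of $u$ itself. The main new point
is that {\em any two distinct exponents of $u$ have nonnegative Lorentz
product}. This determines the spacelike exponents and controls the signs
in the superpotential equation. We then slice the polytope by one
coordinate function. If there is no trivial summand, we find that the
exponents lie on just two line segments, which is too little room for four
summands.

No result of \cite{DW1}, \cite{DW2} or \cite{DW3} is assumed, but we use
several ideas from these papers and point them out where they occur. Apart
from elementary facts about polytopes and representations, we quote only
the two formulae (\ref{WZ}) of Wang and Ziller.

The set-up is recalled in \S 1. The theorem is stated in \S 2, together
with a plan of the proof.

\section{\bf Review and notation}

Let $K \subset G$ be compact connected Lie groups. Fix a bi-invariant
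metric on $G$ and an orthogonal decomposition
$\g=\kf\oplus\p_1\oplus\cdots\oplus\p_r$, where $r \geq 2$ and the $\p_i$
are assumed to be pairwise inequivalent irreducible real $K$-modules. Put
$d_i=\dim\p_i$, $d=(d_1,\dots,d_r)$ and $n=\sum d_i$. Rescaling each $\p_i$
by $e^{q_i}$ gives the general invariant metric on $G/K$. By Eq.(1.3) and
Lemma 1.5 of \cite{WZ}, its scalar curvature is
\begin{equation}\label{WZ}
{\sf S}=\frac12\sum_i d_i\beta_i e^{-q_i}
 -\frac14\sum_{i,j,k}[ijk]\,e^{q_k-q_i-q_j},
\qquad d_i\beta_i=2d_i\kappa_i+\sum_{j,k}[ijk].
\end{equation}
Here $[ijk]\geq0$ is symmetric in its indices, and is nonzero exactly when
$[\p_i,\p_j]$ has a component in $\p_k$. The Casimir constant
$\kappa_i\geq0$ vanishes exactly when $\kf$ acts trivially on $\p_i$.

We write ${\sf S}=\sum_{w\in\W}A_we^{w\cdot q}$ with $A_w\neq0$, and set
$A_x=0$ for $x\notin\W$. The elements of $\W$ are called {\em weights}. In
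terms of the standard basis of $\R^r$, each weight has one of the forms
\[
-e_i \ \ (\mbox{type I}),\qquad e_k-e_i-e_j \ \ (\mbox{type II}),\qquad
e_k-2e_j \ \ (\mbox{type III}),
\]
with distinct indices. So $\W$ lies in the hyperplane
$H=\{x:\sum x_i=-1\}$.

Let $J$ be the symmetric form of signature $(1,r-1)$ with
$J(p,p)=\frac1{n-1}(\sum p_i)^2-\sum p_i^2/d_i$. A superpotential {\em of
scalar curvature type} is a finite sum
\begin{equation}\label{pot}
u=\sum_{c\in\mathcal C}u_c\,e^{c\cdot q}\qquad\mbox{such that}\qquad
J(\nabla u,\nabla u)=e^{d\cdot q}\,{\sf S},
\end{equation}
where the $u_c$ are nonzero real numbers. As in \cite{DW2}, an additive
constant is discarded, so $0\notin\mathcal C$. Comparing coefficients
gives, for all $x \in \R^r$,
\begin{equation}\label{coeff}
\sum_{a+b=d+x}J(a,b)\,u_au_b=A_x .
\end{equation}

Put $\langle x,y\rangle=\sum x_iy_i/d_i$ and $|x|^2=\langle x,x\rangle$.
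For $x,y\in H$ we have
\[
B(x,y):=J(d+x,d+y)=1-\langle x,y\rangle .
\]
We call $x\in H$ {\em timelike}, {\em null} or {\em spacelike} according as
$|x|<1$, $|x|=1$ or $|x|>1$, and {\em causal} if $|x|\leq1$. Points $x,y$
of $H$ are {\em orthogonal} if $B(x,y)=0$. By Cauchy-Schwarz,
\begin{equation}\label{CS}
B(x,y)>0\quad\mbox{if $x$ and $y$ are distinct and causal.}
\end{equation}

The next lemma contains all that we need to know about $G/K$. For
(a)--(c), compare Remark 1.2 of \cite{DW2}.

\begin{lemma}\label{facts}
{\rm (a)} $A_w<0$ if $w$ is of type II or III. If $e_k-e_i-e_j$ is a
weight, then so are $e_i-e_j-e_k$ and $e_j-e_i-e_k$, with the same
coefficient.

{\rm (b)} If $d_i\geq2$ then $A_{-e_i}>0$, and $A_{-e_i}>2|A_w|$ for every
type II weight $w$ with $w_i\neq0$.

{\rm (c)} At most one $d_i$ equals $1$. For such an $i$, every weight with
$w_i\neq0$ has the form $e_i-2e_j$.

{\rm (d)} If $e_k-2e_j\in\W$ and $d_j\leq4$, then $d_k<d_j$ and
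$d_j\neq3$. Hence $d_j\geq4$ whenever $e_k-2e_j\in\W$ and $d_k\geq2$.

{\rm (e)} If $e_k-e_i-e_j$ is a spacelike weight, then $d_i=d_j=d_k=2$.

{\rm (f)} If $i,j,k,l$ are distinct and $d_i=d_j=d_k=d_l=2$, then the sets
$\{i,j,k\}$, $\{i,j,l\}$, $\{i,k,l\}$ do not all support type II weights.

{\rm (g)} $B(v,w)\geq0$ for any two distinct weights $v,w$.
\end{lemma}

\begin{proof}
By (\ref{WZ}), the coefficients of $e_k-e_i-e_j$ and $e_k-2e_j$ are
$-\frac12[ijk]$ and $-\frac14[jjk]$, while
\[
A_{-e_i}=d_i\kappa_i+\tfrac14[iii]+\sum_{j\neq i}[iij]
 +\sum_{j<k;\ j,k\neq i}[ijk].
\]
As $K$ is connected, $\kappa_i>0$ if $d_i\geq2$, and $\p_i$ is the trivial
module if $d_i=1$. In the latter case $[iij]=0$ for all $j$, and $[ijk]=0$
for $j\neq k$ by Schur's lemma. This proves (a)--(c).

In (d), $\p_k$ is a summand of $\Lambda^2\p_j$, and $K$ acts on $\p_j$
through $SO(d_j)$. For $d_j=2,3,4$ the module $\Lambda^2\p_j$ is
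respectively trivial, isomorphic to $\p_j$, and a sum of two
$3$-dimensional modules.

A $2$-dimensional summand $\p_i$ is given by a pair of nonzero characters
$\pm\lambda_i$ of $K$, and the character group has no torsion. In (e) we
may take $2\leq d_i\leq d_j\leq d_k$. Then $d_i=2$, $d_j\leq3$, and $\p_k$
is a summand of $\p_i\otimes\p_j$. If $d_j=2$ this gives $d_k=2$. If
$d_j=3$, the complexification of $\p_i\otimes\p_j$ is a sum of two
conjugate irreducible modules with different determinants $\pm3\lambda_i$.
Then $d_k=6$, and the weight is null.

If (f) fails, we can choose signs so that $\lambda_k=\lambda_j+\lambda_i$
and $\lambda_l=\lambda_j-\lambda_i$. As $\p_i$ occurs in $\p_k\otimes\p_l$,
we have $\lambda_i=\pm2\lambda_j$. But then $\p_k$ or $\p_l$ is equivalent
to $\p_j$.

For (g) we must show $\langle v,w\rangle\leq1$. If neither weight is of
type III, the sum $\sum v_iw_i/d_i$ has at most two positive terms, each at
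most $\frac12$. So let $w=e_k-2e_j$, whence
$\langle v,w\rangle=v_k/d_k-2v_j/d_j$. If $d_k\geq2$ then $d_j\geq4$, and
the value exceeds $1$ only if $v=w$. If $d_k=1$, then by (c) either
$(v_k,v_j)=(1,0)$ or $v_k=0$. In the latter case we use that $d_j\geq2$,
and that $d_j\geq4$ if $v_j=-2$.
\end{proof}

By the {\em ordering defined by} a linear function $\ell$ we mean the
lexicographic ordering of $\R^r$ by $(\ell(x),x_1,\dots,x_r)$. It is
compatible with addition. The greatest element of a finite set is a vertex
of its convex hull, and each vertex is greatest for some $\ell$.

We end this section by moving the problem into $H$. The following two
results are versions of Proposition 3.3 and Theorem 1.5 of \cite{DW2}.

\begin{lemma}\label{outside}
Let $\ell$ be linear, with $\ell\leq t$ on $\frac12(d+\W)$. Suppose that
$\ell>t$ somewhere on $\mathcal C$. Then there is a $J$-null
$c\in\mathcal C$ such that the elements of $\mathcal C$ with $\ell\geq t$
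are $J$-orthogonal to $c$, and those with $\ell>t$ are multiples of $c$.
\end{lemma}

\begin{proof}
Use the ordering defined by $\ell$, and let $c$ be the greatest element of
$\mathcal C$. Then $2c$ is not a sum of two other elements, so $J(c,c)=0$
by (\ref{coeff}).

Let $a$ be the greatest element with $J(a,c)\neq0$, if there is one. If
$a+c=b+b'$ with $b,b'\in\mathcal C$, then one of these, say $b$, has
$J(b,c)\neq0$. So $b\leq a$ and $b'\leq c$, and both are equalities. By
(\ref{coeff}) we get $a+c\in d+\W$, and hence $\ell(a)<t$.

Let $b$ be the greatest element not proportional to $c$, and suppose
$\ell(b)>t$. Then $J(b,c)=0$, so $J(b,b)<0$. In any other expression
$2b=p+p'$ the greater term is a multiple of $c$, so $J(p,p')=0$. This
contradicts (\ref{coeff}).
\end{proof}

\begin{theorem}\label{hplane}
If $r\geq4$, then $\mathcal C\subset\frac12(d+H)$.
\end{theorem}

\begin{proof}
Suppose not, and apply Lemma \ref{outside} with $\ell=\pm\sum x_i$. The
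elements of $\mathcal C$ off the hyperplane $\frac12(d+H)$ span a subspace
of dimension at most $2$, and those on it are $J$-orthogonal to a nonzero
null vector. If $d_j\geq2$ then $d-e_j=a+b$ for some $a,b\in\mathcal C$.
Since $J(d-e_j,d-e_j)>0$, the points $a,b$ are not both on the hyperplane,
so neither is. Thus the subspace contains at least three linearly
independent vectors $d-e_j$, a contradiction.
\end{proof}

From now on we suppose that $\mathcal C=\frac12(d+\E)$ with $\E\subset H$,
and call the elements of $\E$ {\em exponents}. With
$F_a=\frac12u_{(d+a)/2}$, Eq.(\ref{coeff}) becomes
\begin{equation}\label{main}
\sum_{a+b=2x}B(a,b)\,F_aF_b=A_x\qquad(x\in H),
\end{equation}
where the sum is over ordered pairs of exponents. Let $Q=\conv(\E)$.
Vertices, edges and faces are those of $Q$ unless we say otherwise, and $Q$
counts as a face of itself.

We shall often use the following consequences of (\ref{main}). Every weight
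lies in $Q$. The equation at a point of a face involves only exponents in
that face. If $B(a,b)\neq0$ and $a+b$ has no other expression as a sum of
two exponents, then $\frac12(a+b)$ is a weight. In particular, a non-null
vertex $w$ is a weight with $A_w=B(w,w)F_w^2$, so it is spacelike or of
type I. Lemma \ref{outside} now reads as follows.

\begin{corollary}\label{half}
Let $\ell$ be linear, with $\ell\leq t$ on $\W$. At most one exponent has
$\ell>t$. Such an exponent is a null vertex, and is orthogonal to all
exponents with $\ell=t$. \qed
\end{corollary}

\section{\bf The theorem and the plan of the proof}

The following is Theorem 2.1 of \cite{DW2}.

\begin{theorem}[Dancer-Wang]\label{classthm}
Let $K\subset G$ be compact connected Lie groups such that the isotropy
representation of $G/K$ has $r$ irreducible real summands, no two of them
equivalent. Suppose that $\dim\conv(\W)=r-1$, and that there is a
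superpotential {\rm (\ref{pot})} for which $\conv(\mathcal C)$ has a
$J$-null vertex. Then either $r\leq3$ or, after renumbering the summands,
$d_1=1$ and
\[
\W=\{-e_j,\ e_1-2e_j:2\leq j\leq r\},\qquad
\mathcal C=\tfrac12\bigl(d+\{-e_1,\ e_1-2e_j:2\leq j\leq r\}\bigr).
\]
\end{theorem}

\begin{rmk}
The second alternative occurs for suitable circle bundles over products of
homogeneous Fano K\"ahler-Einstein manifolds, and leads to Calabi-Yau
metrics. See Example 8.1 of \cite{DW1}.
\end{rmk}

In \S 3 we show that $B\geq0$ on pairs of distinct exponents, and deduce
restrictions on faces without type I weights.

The main case is that in which all $d_i\geq2$. Let us say that an index $i$
{\em splits} if $a_i=\pm1$ for every exponent $a$. In \S 4 we find an index
that splits, unless a certain face is spanned by spacelike weights of type
II. This exception involves only $2$-dimensional summands, and is removed
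in \S 5. In \S 6 we show that the two faces $x_i=\pm1$ have dimension at
most $1$, and obtain a contradiction when $r\geq4$. The case of a trivial
summand is then handled by slicing along the corresponding coordinate.

\section{\bf Signs of products and coefficients}

All the arguments of this section are inductions starting from a vertex
$c$. Choose an affine function that vanishes at $c$ and is positive on the
rest of $Q$, and use it to compare nearness to $c$. If $a+c=b+b'$ for
exponents with $\{b,b'\}\neq\{a,c\}$, then $b$ and $b'$ are different from
$c$, and are nearer to $c$ than $a$ is. Put
\[
R(c)=\{v\in\W\setminus\{c\}:2v-c\in\E\}.
\]
Note that no element of $R(c)$ is a vertex.

\begin{lemma}\label{gen}
Let $c$ be a vertex and $a$ another exponent. Then $a-c$ is a sum of
vectors of the form $2(v-c)$ with $v\in R(c)$, or $b-c$ with $b$ an
exponent orthogonal to $c$. If $c$ is null, then $R(c)\neq\emptyset$.
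\end{lemma}

\begin{proof}
By (\ref{main}), either $B(a,c)=0$, or $\frac12(a+c)\in R(c)$, or
$a-c=(b-c)+(b'-c)$ for nearer exponents $b,b'$. The first claim follows by
induction. If $c$ were null and $R(c)$ empty, then $B(c,\cdot)$ would
vanish on $Q$. But $Q$ contains a timelike weight $-e_j$.
\end{proof}

The next result extends Theorem 4.1 of \cite{DW2}, which gives
$B(c,\cdot)\geq0$ on $\W$ for a null vertex $c$.

\begin{theorem}\label{pos}
$B(a,b)\geq0$ for any two distinct exponents $a,b$. The spacelike
exponents, the spacelike vertices and the spacelike weights are the same
points.
\end{theorem}

\begin{proof}
Let $w$ be a spacelike vertex, and hence a weight. Suppose $B(w,a)<0$ for
some exponent $a\neq w$, and take $a$ nearest to $w$. Any other expression
$w+a=b+b'$ would give $B(w,b)+B(w,b')<0$, contrary to the choice of $a$. So
$v=\frac12(w+a)$ is a weight with $B(w,v)<0$, contradicting Lemma
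\ref{facts}(g). Thus $B(w,a)\geq0$ for all exponents $a\neq w$.

Together with (\ref{CS}), this shows that for a causal vertex $c$ the affine
function $B(c,\cdot)$ is nonnegative at every vertex, and so on $Q$. Now
let $a$ be any exponent other than a spacelike vertex. We have shown that
$B(a,\cdot)\geq0$ at every vertex. Hence $B(a,\cdot)\geq0$ on $Q$, and in
particular $a$ is causal.

Finally, if $w$ is a spacelike weight, then $B(w,c)<0$ for some vertex $c$,
since $w\in Q$. This vertex must be spacelike, so it is a weight, and
$c=w$ by Lemma \ref{facts}(g).
\end{proof}

We can now apply to faces of any dimension the sign argument that was used
along edges in \S 3 of \cite{DW1}.

\begin{lemma}\label{sign}
Let $\Phi$ be a face containing no type I weight, and let $c$ be a vertex
of $\Phi$. If $F_aF_c<0$ for those exponents $a\in\Phi\setminus\{c\}$ that
are orthogonal to $c$, then $F_aF_c<0$ for all exponents
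$a\in\Phi\setminus\{c\}$.
\end{lemma}

\begin{proof}
Let $a$ be a counterexample nearest to $c$, and consider (\ref{main}) at
$x=\frac12(a+c)$. The pair $a,c$ contributes positively. Any other pair
$b,b'$ has $F_bF_{b'}>0$ by the choice of $a$. It also has $B(b,b')\geq0$
by Theorem \ref{pos}, even if $b=b'$, since $x$ is not a vertex. So
$A_x>0$, and $x$ is a type I weight in $\Phi$.
\end{proof}

\begin{corollary}\label{two}
If a face contains no type I weight and no two distinct orthogonal
exponents, then it contains at most two exponents.
\end{corollary}

\begin{proof}
Each vertex is the only exponent in the face whose coefficient has its
sign.
\end{proof}

We also need one case of the orthogonality theorem for edges (Theorem 3.5
of \cite{DW1}, Proposition 3.7 of \cite{DW2}).

\begin{lemma}\label{edge}
If an edge has spacelike endpoints $w,w'$ and contains no other weight,
then $B(w,w')=0$.
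\end{lemma}

\begin{proof}
Suppose not. The edge misses $R(w)$, and at most one of its points is
orthogonal to $w$. By Lemma \ref{gen}, there is such a point $a$, it is an
exponent, and all exponents on the edge have the form $w+k(a-w)$ with
$k\in\Z$. Multiplying their coefficients by $(-1)^k$ preserves the
equations (\ref{main}) on the edge, so we may assume $F_aF_w<0$. By the
proof of Lemma \ref{sign}, all exponents on the edge other than $w$ then
have coefficients of one sign.

The equation at $\frac12(a+w')$ does not involve $w$, so its terms are all
nonnegative. Hence $B(a,w')=0$, and $a$ is orthogonal to the whole edge.
Thus $a$ is null and the other points of the edge are spacelike. By Theorem
\ref{pos} the only exponents on the edge are $w,a,w'$. The equation at
$\frac12(w+w')$ now gives $B(w,w')=0$ after all.
\end{proof}

\section{\bf Slicing by a coordinate}

In this section and the next we assume that all $d_j\geq2$. Then every
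$-e_j$ is a timelike weight, and $\dim Q=r-1$. If all $d_j\geq5$, no weight
is spacelike, so all exponents are causal and no two distinct ones are
orthogonal.

We call an index $i$ {\em admissible} if $w_i\geq-1$ for all weights $w$,
and if in addition either $d_i=\min_jd_j$ or all $d_j\geq5$. By Lemma
\ref{facts}(d), an index of minimal dimension is admissible if that
dimension is at most $4$.

\begin{lemma}\label{exists}
If $r\geq4$, there is an admissible index.
\end{lemma}

\begin{proof}
Otherwise all $d_j\geq5$, and for each $j$ we can choose a weight
$e_{k(j)}-2e_j$. As $-e_j$ is the midpoint of this weight and $-e_{k(j)}$,
a face containing $-e_j$ contains both points. By Corollary \ref{two},
every $2$-dimensional face contains a type I weight. It therefore contains
$-e_j$ for all $j$ in some cycle of the map $k$, and cycles have length at
least $2$.

Take a $3$-dimensional face. It contains at most four type I weights, hence
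at most two cycles, and each cycle lies in at most two of its facets. So it
is a tetrahedron, with two $2$-cycles, say $\{1,2\}$ and $\{3,4\}$, on
opposite edges. These edges contain the segments from $e_1-2e_2$ to
$e_2-2e_1$ and from $e_3-2e_4$ to $e_4-2e_3$. Let $c$ be an endpoint of the
first edge and $c'$ an endpoint of the second. The edge $cc'$ contains no
type I weight, so its only exponents are $c,c'$, and $\frac12(c+c')$ is a
weight. But this vector has four nonzero entries.
\end{proof}

\begin{lemma}\label{nonorth}
Let $i$ be admissible, $a$ a causal point with $|a_i|\geq1$, and $w$ a
spacelike weight with $a_iw_i\leq0$. Then $B(a,w)>0$.
\end{lemma}

\begin{proof}
As a spacelike weight exists, $d_i$ is minimal. By Lemma \ref{facts}(d),
$|w|^2\leq\max(3/d_i,1+1/d_i)=1+1/d_i$. Dropping the $i$th term of
$\langle a,w\rangle$ and using Cauchy-Schwarz, we get
$\langle a,w\rangle\leq(1-1/d_i)^{1/2}(1+1/d_i)^{1/2}<1$.
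\end{proof}

Once an index $i$ is fixed, we call $x_i$ the {\em level} of $x$, and write
$\E_s$ and $\W_s$ for the sets of exponents and weights of level $s$. There
are two cases, depending on whether $Q$ reaches below level $-1$.

\begin{prop}\label{below}
Let $r\geq4$ and let $i$ be admissible. If some exponent $c$ has $c_i<-1$,
then all $d_j\geq5$ and some index splits.
\end{prop}

\begin{proof}
Write $c_i=-1-\delta$. By Corollary \ref{half}, $c$ is a null vertex. We
claim that no other exponent $w$ is orthogonal to $c$. Such a $w$ would be
a spacelike weight, and Lemma \ref{nonorth} gives $w_i=-1$, so $w$ is of
type II. Then $-2e_i-w$ is also a spacelike weight. It is therefore an
exponent, and is orthogonal to $c$ by Corollary \ref{half}. So
$B(c,-e_i)=0$, contradicting (\ref{CS}).

By Lemma \ref{gen}, all exponents other than $c$ have level at least
$\delta-1$. The equations (\ref{main}) at level $-1$ then show that
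\begin{equation}\label{layer}
\E_{\delta-1}=\{2v-c:v\in\W_{-1}\},\qquad F_cF_{2v-c}\,A_v>0
\quad(v\in\W_{-1}).
\end{equation}
If $v\in R(c)$ has $v_i\geq0$, then $2v-c$ has level greater than $1$. By
Corollary \ref{half} there is at most one such $v$. But Lemma \ref{gen}
shows that $R(c)$ has at least $\dim Q\geq3$ elements. So $\W_{-1}$ contains
a pair of type II weights $-e_i\pm(e_j-e_k)$. Setting $b=-2e_i-c$, we see
that $\E_{\delta-1}$ contains $b$ and $b\pm2(e_j-e_k)$.

We now use the equations at level $\delta-1$. Each pair of exponents
occurring in them either contains $c$ or lies in $\E_{\delta-1}$.

(A) Suppose $\delta<1$. There are no weights of level $\delta-1$, so the
points of $\E_{\delta-1}$ are causal. Assume first that $b_j\geq0$, and let
$p>p'$ be the two greatest elements of $\E_{\delta-1}$ in the ordering
defined by $x_j$. Then $p_j\geq b_j+2$ and $p'_j\geq b_j$. No other pair in
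$\E_{\delta-1}$ has sum $p+p'$, so $a=p+p'-c$ must be an exponent. As
$c_j=-b_j$, we have $a_j\geq3b_j+2$. Thus $a$ and $p$ are distinct
exponents with $x_j>1$, contradicting Corollary \ref{half}. If $b_j<0$, the
same argument with $-x_j$ gives $p_j\leq b_j-2$ and $a_j\leq3b_j-2$. Now
two exponents have $x_j<-2$, which is again impossible.

(B) So $\delta\geq1$. Nullity of $c$ gives
$d_i>(1+\delta)^2\geq1+3\delta\geq4$. Hence all dimensions are at least
$5$, and all exponents are causal. Since
\[
|2b-c|^2=|4e_i+3c|^2=9-8(1+3\delta)/d_i>1,
\]
the point $2b-c$ is not an exponent. So the equation at $b$ involves only
the pairs $2v-c,\ 2v'-c$ with $v,v'\in\W_{-1}$ and $v+v'=-2e_i$. Here
$A_v=A_{v'}$, so (\ref{layer}) and (\ref{CS}) give $A_b>0$. Thus $b=-e_m$,
where $m\neq i$ because $b_i\geq0$. Now $c=e_m-2e_i$ is null, which forces
$d_i=d_m=5$. By Lemma \ref{gen}, $\E\subset c+2\Z^r$. So for each exponent
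$a$ the entry $a_m$ is odd, and $a_m^2\leq5$. That is, $m$ splits.
\end{proof}

\begin{prop}\label{above}
Let $i$ be admissible, with $x_i\geq-1$ on $Q$, and let $s$ be the least
level greater than $-1$ of an exponent. If $i$ does not split, then $s<1$
and all vertices of the face $\conv(\E_{-1})$ are spacelike weights of
type II.
\end{prop}

\begin{proof}
There are weights of level $0$, so $s\leq1$. Suppose $s=1$. As $i$ does not
split, some exponent $c$ has $c_i>1$. It is a null vertex orthogonal to
$\E_1$, so the points of $\E_1$ are spacelike. Take $v\in R(c)$. The
exponent $2v-c$ has level less than $1$, hence level $-1$, and this forces
$c_i=3$. But then $d_i\geq9$, so all $d_j\geq5$ and no exponent is
spacelike, a contradiction.

Hence $s<1$. Let $a$ be a vertex of $\conv(\E_{-1})$. Choose an ordering in
which $a$ is the greatest element of $\E_{-1}$, and let $b$ be the greatest
element of $\E_s$. The sum $a+b$ has no other expression, and
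$\frac12(a+b)$ has level in $(-1,0)$, so $B(a,b)=0$. If $a$ were causal,
$b$ would be a spacelike weight, necessarily of level $0$, contradicting
Lemma \ref{nonorth}. So $a$ is a spacelike weight, and it is of type II as
$a_i=-1$.
\end{proof}

\section{\bf Summands of dimension two}

By Lemma \ref{facts}(e), the exceptional situation in Proposition
\ref{above} requires $d_i=2$. We shall exclude it using the following
observation.

\begin{rmk}\label{parity}
If $j\neq k$ and $d_j=d_k=2$, no null point $c\in H$ has $|c_j|=|c_k|=1$.
Indeed its other entries would vanish, so the sum of its entries would be
even.
\end{rmk}

\begin{prop}\label{dimtwo}
If $r\geq4$ and $Q$ has a null vertex, then every index $i$ with $d_i=2$
splits.
\end{prop}

\begin{proof}
Suppose that $d_i=2$ and $i$ does not split. As $i$ is admissible,
Proposition \ref{below} gives $x_i\geq-1$ on $Q$, and Proposition
\ref{above} applies. By Lemma \ref{facts}(e), the points of the face
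$\Phi=\conv(\E_{-1})$ are supported on indices of dimension $2$. So all
type II weights of level $-1$ are spacelike, and they are precisely the
vertices of $\Phi$. In particular $\Phi$ is symmetric about $-e_i$, which
is its only other weight.

(A) We first show that $\Phi$ is a segment. If not, Lemma \ref{edge}
applies to all its edges. Let $w=-e_i+e_j-e_k$ be a vertex of $\Phi$. Its
neighbours in $\Phi$ are orthogonal to it, so each has the form
$-e_i+e_j-e_l$ or $-e_i+e_l-e_k$ with $l\neq i,j,k$. Fix an index $l$ that
occurs here. The function $x_l$ vanishes at $w$ and, by symmetry, takes
both signs on $\Phi$. So it takes both signs on the neighbours of $w$, and
both forms occur for this $l$. This contradicts Lemma \ref{facts}(f).

(B) So $\Phi$ has endpoints $-e_i\pm\alpha$, where $\alpha=e_j-e_k$ and
$|\alpha|=1$. Choose a line $z+\R\alpha$ meeting $\E_s$, with $z_j=z_k$,
and form the nonzero exponential sums
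\[
\phi(t)=\sum_\lambda F_{-e_i+\lambda\alpha}\,e^{\lambda t},\qquad
\psi(t)=\sum_\mu F_{z+\mu\alpha}\,e^{\mu t},
\]
taken over the exponents on the two lines. The equations (\ref{main}) along
$-e_i+\R\alpha$ and $\frac12(z-e_i)+\R\alpha$ say that
\begin{equation}\label{ode}
\tfrac12\phi^2-\phi'^2=V:=A-D\cosh2t,\qquad
(1+\tfrac s2)\,\phi\psi=\phi'\psi',
\end{equation}
where $A>D>0$ by Lemma \ref{facts}(a),(b). The extreme values of $\lambda$
are $\pm1$, so by the second equation those of $\mu$ are
$\pm(1+\frac s2)$.

In the ring of real exponential sums, $\phi'$ divides $\phi\psi$, and hence
$V\psi$. It also divides $V'=\phi'(\phi-2\phi'')$. Since
\[
2AV-V^2+\tfrac14V'^2=A^2-D^2\neq0,
\]
it follows that $\phi'$ divides $\psi$. The range of $\mu$ is therefore at
least as long as that of $\lambda$, so $s\geq0$.

The exponent $b=z+(1+\frac s2)\alpha$ has
$|b|^2=|z|^2+(1+\frac s2)^2>1$, so it is a weight. Hence $b_i=s=0$ and
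$b_j-b_k=2$. As $k$ is admissible, $b=e_j-e_k-e_l$ for some $l\neq i$.

Now both $\{i,j,k\}$ and $\{l,j,k\}$ support type II weights. So the
weights with $x_j=-1$ are not collinear, and neither are those with
$x_k=-1$. By (A), applied to $j$ and $k$, both of these indices split. This
contradicts Remark \ref{parity}.
\end{proof}

\begin{corollary}\label{split}
If $r\geq4$ and $Q$ has a null vertex, then no type II weight is
spacelike, and some index splits.
\end{corollary}

\begin{proof}
By Proposition \ref{dimtwo} and Remark \ref{parity}, at most one $d_j$
equals $2$. So the first claim follows from Lemma \ref{facts}(e). The second
then follows from Lemma \ref{exists} and Propositions \ref{below} and
\ref{above}.
\end{proof}

\section{\bf Completing the proof}

\begin{theorem}\label{nonull}
If $r\geq4$ and all $d_j\geq2$, then $Q$ has no null vertex.
\end{theorem}

\begin{proof}
Suppose it has one. By Corollary \ref{split} we have
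$\E=\E_{-1}\cup\E_1$ for some index $i$, and every spacelike exponent has
the form $e_i-2e_j$, where $d_j\geq4$. Each $b\in\E_{-1}$ is causal, so for
such $j$ we have $|b_j|\leq\sqrt{d_j}\leq d_j/2$, and
\[
B(b,e_i-2e_j)=1+1/d_i+2b_j/d_j>0.
\]
Hence no point of $\E_{-1}$ is orthogonal to another exponent.

(A) The same is true of $\E_1$. Otherwise some spacelike exponent
$w=e_i-2e_j$ is orthogonal to some $a\in\E_1$. Then
$1/d_i-2a_j/d_j=1<1/d_i+4/d_j$, so $-2<a_j<0$. Choose an ordering in which
$w$ is the greatest element of $\E_1$, and let $b$ be the greatest element
of $\E_{-1}$. Then $\frac12(w+b)$ is a weight, so $b\in w+2\Z^r$. Lemma
\ref{gen} at the vertex $b$ gives $\E\subset w+2\Z^r$. So $a_j$ is an even
integer, a contradiction.

(B) By Corollary \ref{two}, $\E_1$ has at most two elements. Any weight of
level $1$ other than their midpoint is then a non-null vertex, so it is
spacelike and of type III. Thus there is at most one type II weight of
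level $1$, and $\W_{-1}$ is collinear by Lemma \ref{facts}(a). On the other
hand, every edge of $\conv(\E_{-1})$ has a weight in its interior, namely
the midpoint of an endpoint and the next exponent along the edge. Interior
points of three edges of a convex polygon are never collinear, so
$\dim\conv(\E_{-1})\leq1$.

(C) As $\dim Q=r-1\geq3$, we must have $r=4$, and $\E_1$ and $\E_{-1}$ span
non-parallel segments. Take $i=4$. The set
$\W_0\subset\frac12(\E_1+\E_{-1})$ lies on two parallel lines. Each line
contains at least two weights, because the four vertices of
$\frac12\conv(\E_1+\E_{-1})$ are weights. Two of $-e_1,-e_2,-e_3$ lie on the
same line, say $-e_1$ and $-e_2$. The lines are then given by $x_3=0$ and
$x_3=-1$. The second contains a weight other than $-e_3$, which must be
$-e_3\pm(e_1-e_2)$. But now $e_3-e_1-e_2\in\W_0$ lies on neither line.
\end{proof}

\begin{rmk}\label{abstract}
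The proofs of Corollary \ref{half} and of all results from \S 3 onwards use
only Eq.(\ref{main}) and the properties of $d,\W,A_w$ listed in Lemma
\ref{facts}. If $d_1=1$, these properties still hold after we delete the
first coordinate and all weights with $w_1\neq0$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{classthm}]
Let $r\geq4$. By Theorems \ref{hplane} and \ref{nonull} we may assume that
$d_1=1$, so $d_j\geq2$ for $j\geq2$. We take $x_1$ as the level. By Lemma
\ref{facts}(c), each weight either has level $0$ or is of the form
$e_1-2e_j$. All points of $H$ of level at least $1$ are spacelike.

(A) Suppose some exponent $c$ has $c_1<0$. By Corollary \ref{half} it is
the only one, and it is a null vertex orthogonal to $\E_0$. A weight
$v\in\W_0$ with $B(c,v)\neq0$ cannot be the midpoint of two points of
$\E_0$, so $2v-c\in\E$. In particular $-2e_j-c\in\E$ for all $j\geq2$.

If $c\neq-e_1$, then $-1<c_1<0$ by nullity. The exponents $-2e_j-c$ are not
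integral, so they are causal by Theorem \ref{pos}. As
$|2e_j+c|^2=1+4(1+c_j)/d_j$, we get $c_j\leq-1$ for all $j\geq2$. This is
impossible in $H$.

So $c=-e_1$ and $B(c,x)=1+x_1$. No other exponent is orthogonal to $c$, so
by Lemma \ref{gen} all other exponents have level at least $1$. They are
therefore spacelike, and by Theorem \ref{pos} they are exactly the weights
of the form $e_1-2e_j$. Moreover $e_1+2v\in\E$ for every $v\in\W_0$. It
follows that $\W_0=\{-e_j:j\geq2\}$ and that every $e_1-2e_j$ occurs. Thus
$\W$ and $\mathcal C$ are as stated.

(B) It remains to exclude the case where $x_1\geq0$ on $Q$. Let $c$ be a
null vertex and take $v\in R(c)$. As $v$ is not a vertex, it is not
spacelike, so $v_1=0$. Both $c$ and $2v-c$ have nonnegative level, so
$c_1=0$. Thus the face $Q_0=\conv(\E_0)$ has a null vertex. Now $\E_0$ gives
a solution of (\ref{main}) for the reduced data of Remark \ref{abstract}.
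Applying Theorem \ref{nonull} to this solution, we find that $r=4$.

Since $\dim\conv(\W)=r-1$, there is a weight of level $1$, and it is an
exponent. So there is a least positive level $s\leq1$ of an exponent. Let
$a$ be any null vertex of $Q_0$. Choose an ordering in which $a$ is the
greatest element of $\E_0$, and let $b$ be the greatest element of $\E_s$.
No weight has level $s/2$, so $B(a,b)=0$. Hence $b$ is a spacelike weight
$e_1-2e_j$, and $a_j=-d_j/2$. Nullity of $a$ gives $d_j\leq4$, and equality
would force $a=-2e_j\notin H$. In view of Lemma \ref{facts}(d), we have
shown:
\begin{equation}\label{each}
\mbox{each null vertex $a$ of $Q_0$ has $a_j=-1$, $d_j=2$,
$e_1-2e_j\in\E$ for some $j$.}
\end{equation}

We may suppose that $j=2$ for the vertex $c$. Then $c=(0,-1,\tau,-\tau)$
with $\tau\neq0$. Theorem \ref{pos}, applied to $e_1-2e_2$, gives
$x_2\geq-1$ on $Q_0$. As $c$ is not spacelike, Proposition \ref{above}
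shows that the index $2$ splits for the reduced solution. Choose an
ordering in which $c$ is the greatest element of $\E_0$, and let $a$ be the
greatest element of $\E_0$ with $a_2=1$; there is one, as $-e_3\in Q_0$.
Then $a$ is a vertex of $Q_0$, and it is not null, by (\ref{each}) and
Remark \ref{parity}. It is not of type I, so it is a spacelike weight. By
Lemma \ref{nonorth} we have $B(a,c)>0$. Hence $\frac12(a+c)$ is a weight,
and $c\in a+2\Z^4$. As $c_2,c_3,c_4$ are nonzero and $|a_m|\leq2$, this
gives $|c_m|\geq|a_m|$ for all $m$. So $|c|\geq|a|>1$, contradicting the
nullity of $c$.
\end{proof}

\medskip

\noindent{\bf Concluding remarks.}

\smallskip

1. Theorem \ref{nonull} fails for $r=3$. The triply warped products with
$\sum1/d_i=1$ (see \cite{DW3}) have a superpotential whose exponents are
the three permutations of $(1,-1,-1)$. These are null, and every index
splits.

2. The connectedness of $K$, which is a hypothesis of Theorem
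\ref{classthm}, enters only through Lemma \ref{facts}. Remark 2.4 of
\cite{DW2} states an extension to certain disconnected $K$. Our argument
covers such orbits when the conclusions of Lemma \ref{facts} hold for them,
but we do not claim that extension in general.

\end{document}
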